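# Counting, sampling and likelihood of gene family histories with a prescribed gene content under duplication, loss and transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The profile of a gene family lists its number of genes in each extant species. Without horizontal gene transfer, the probability of a profile can be computed along the species tree. Transfers couple distant branches, and the direct dynamic programming algorithm becomes exponential in the number of species. Chauve, Ponty and Wallner asked whether duplication-loss-transfer (DLT) histories with a prescribed profile can nevertheless be counted and sampled efficiently.

We answer this question positively, for every species tree and every profile. For unranked species trees we give exact polynomial-time algorithms with branch-specific weights. They also compute the likelihood of a profile in the undated DLT process used in phylogenomics. For ranked species trees we give an exactly uniform sampler running in expected polynomial time, and a fully polynomial randomized approximation scheme for the number of histories. In contrast, for the continuous-time process on a dated tree with $k$ species, and for any fixed rates with positive loss and transfer, it is NP-hard to approximate the likelihood of a profile within a factor $2^{k^{1/3}}$.

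**Mathematics Subject Classification:** 92B99, 05A15, 68Q17

## 1 Introduction

The simplest observation that can be made about a gene family is how many of its members each genome contains. This vector is the *profile* of the family. Its likelihood under a birth-and-death process along the species tree is the basis of standard methods for estimating duplication and loss rates and ancestral gene contents [14]. Csűrös and Miklós [7] and Csűrös [6] gave exact polynomial algorithms that also allow gene gains. In their models a gained gene comes from an unspecified source, at a rate that does not depend on the other branches. Disjoint clades therefore evolve independently given their ancestral gene counts.

Reconciliation methods model horizontal gene transfer differently: a transferred gene has a donor inside the species tree. Both a dated process [18] and an undated one [16, 19] are in use, and in both the likelihood of a given *gene tree* is obtained by dynamic programming. The likelihood of a *profile* is a sum over all gene trees. The natural recurrence for it runs over all sub-profiles, and there are exponentially many of these.

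Chauve, Ponty and Wallner [4] introduced the combinatorial version of this problem. They specified DLT-histories by grammars, and used these to count and sample histories with a given *total* number of genes. They left open the case needed in applications, where the profile is given, and suggested multiparametric Boltzmann samplers [2, 3] as an approach. The rejection cost of such samplers is polynomial for a fixed number of letters, with an exponent that grows with that number. Here there is one letter per species.

We solve this problem for both unranked and ranked trees, and determine the complexity of the profile likelihood in both stochastic models (Table 1). We know of no earlier polynomial algorithm or hardness result for any of these four problems.

| Model | Result for a prescribed profile | Theorem |
|---|---|---|
| Histories, unranked tree | exact weighted counting and sampling in polynomial time | 4.1 |
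| Undated process | $j$ significant bits of the likelihood in polynomial time | 4.2 |
| Histories, ranked tree | exact uniform sampling in expected polynomial time; FPRAS | 4.4 |
| Dated process | NP-hard to approximate within $2^{k^{1/3}}$ | 4.7 |

*Table 1. Main results. The number $k$ of species is part of the input.*

For unranked trees we route transfers along the species tree, which gives a grammar of bounded treewidth, and apply multivariate Lagrange inversion. Related uses of the matrix-tree theorem appear in the counting of words with a given Parikh image [13] and of Euler tours in graphs of bounded treewidth [5]. For ranked trees we show that the species of most genes can be chosen freely after the rest of the history. This leads to a two-stage rejection algorithm, in the spirit of probabilistic divide-and-conquer [1], whose cost we bound uniformly over all trees and profiles.

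## 2 Model: gene families with a prescribed profile

**Species trees and profiles.** A species tree $\mathbf S$ is a rooted binary tree with $k\ge2$ leaves. The children of $u$ are $u_\ell$ and $u_r$. A profile is a vector $\mathbf n=(n_u)$ of nonnegative integers indexed by the leaves, with sum $n\ge1$. We write $|y|$ for the sum of the entries of a vector $y$, and $y^\nu=\prod_u y_u^{\nu_u}$. *Polynomial* means polynomial in $k$, $n$ and the bit length of the numerical parameters, which are rational.

**Ranked trees.** A ranking lists the internal nodes as $u_1,\dots,u_{k-1}$, ancestors first. As in [4], we then subdivide the edges by unary nodes to form $k$ *time slices*. For $t<k$, slice $t$ consists of $u_t$ and $t-1$ unary nodes, and their children form slice $t+1$. Slice $k$ consists of the leaves. The child of a unary node $u$ is $u_c$.

Let $\overline C(u)$ be the set of nodes incomparable with $u$ if $\mathbf S$ is unranked, and the set of the other nodes in the slice of $u$ if $\mathbf S$ is ranked.

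**Definition 2.1** ([4]). A *history* is a derivation tree, started at the root of $\mathbf S$, of the grammar

$$
\begin{aligned}
H_u&\to H_uH_u &&\text{(duplication)},\\
H_u&\to H_uH_v &&\text{for } v\in\overline C(u)\ \text{(transfer)},\\
H_u&\to H_{u_\ell}H_{u_r}\mid H_{u_\ell}\mid H_{u_r} &&\text{if $u$ is binary (speciation, possibly with a loss)},\\
H_u&\to H_{u_c} &&\text{if $u$ is unary},\\
H_u&\to a_u &&\text{if $u$ is a leaf (extant gene)}.
\end{aligned}\tag{1}
$$

In a duplication or transfer, the right child is the *novel* copy. A history has profile $\mathbf n$ if each letter $a_u$ occurs $n_u$ times. The number of such histories is $Z(\mathbf n)$.

As in [4], histories on an unranked tree are not required to be time-consistent.

**The undated process** [16, 19]. Each node $u$ of an unranked tree carries probabilities $p^S_u,p^L_u>0$ and $p^D_u,p^T_u\ge0$ with sum 1. With these probabilities, each gene in $u$ independently does one of the following:

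- it passes a copy to each child of $u$, or is observed if $u$ is a leaf;
- it is lost;
- it is replaced by two genes in $u$;
- it stays in $u$ and sends a copy to a uniformly chosen node that is neither $u$ nor an ancestor of $u$.

The process starts from one gene in a given node. The *likelihood* of $\mathbf n$ is the probability that it terminates with observed profile $\mathbf n$.

**The dated process** (see [18]). Here the speciations have dates and all leaves lie in the present. One gene is present at the root, and every speciation copies all genes of the parent species into both daughters. Each gene duplicates at rate $\delta$ and is lost at rate $\lambda$. At rate $\tau$ it sends a copy to a uniformly chosen other contemporary species. Thus, if $\kappa$ species carry $N$ genes in total, the count $N_v$ of species $v$ changes as follows:

$$
+1\ \text{ at rate }\ \delta N_v+\tau\,\frac{N-N_v}{\kappa-1},\qquad -1\ \text{ at rate }\ \lambda N_v. \tag{2}
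$$

The likelihood of $\mathbf n$ is the probability that the present counts equal $\mathbf n$.

## 3 Methods

We first give a counting algorithm for grammars of bounded treewidth. We then describe a decomposition of ranked histories and analyse its generating function.

### 3.1 Grammars of bounded treewidth

Consider a grammar with rules $X\to YZ$, $X\to Y$ and $X\to a$, in which each letter occurs in one rule. Each rule $r$ has a weight $\omega_r\ge0$, and the weight of a derivation is the product of the weights of its rules. The *graph* of the grammar joins two non-terminals when they occur in a common rule. We assume that a tree decomposition of this graph, of width $w$, is given.

For a list of roots containing each non-terminal $X$ exactly $m_X$ times, let $Z(\mathbf m,\mathbf n)$ be the total weight of the derivation forests with these roots and with letter counts $\mathbf n$.

**Theorem 3.1.** *Fix $w$, and assume that the unary rules $X\to Y$ form no cycle. Then $Z(\mathbf m,\mathbf n)$ can be computed in polynomial time. If it is positive, a forest can be drawn with probability proportional to its weight in expected polynomial time.*

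We use a classical enumeration formula. Suppose that each rule $r$ is to be used $c_r$ times. Let $N_X$ be the sum of $c_r$ over the rules with left-hand side $X$, and let $A_{XY}$ be the total number of occurrences of $Y$ on the right-hand sides of these $N_X$ rule applications. Put $A_{*Y}=m_Y$ and $V_c=\{X:N_X>0\}$. A necessary condition for a forest to exist is

$$N_Y=m_Y+\sum_X A_{XY}\quad\text{for all }Y.\tag{3}$$

**Lemma 3.2.** *Under (3), the number of forests with rule counts $(c_r)$ is*

$$\frac{\prod_{X\in V_c}(N_X-1)!}{\prod_r c_r!}\ \sum_f\ \prod_{Y\in V_c}A_{f(Y)\,Y},\tag{4}$$

*where $f$ ranges over the maps $V_c\to V_c\cup\{*\}$ without cycles.*

*Proof.* Discard the unused rules and non-terminals. Let $\Phi_X(x)$ be the polynomial enumerating the rules for $X$, with formal weights. We may add a formal constant term to it, whose exponent is later taken to be zero. For the system $H_X=t_X\Phi_X(H)$, Good's formula [11] states that

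$$[t^N]\,H^{\mathbf m}=[x^N]\ x^{\mathbf m}\prod_X\Phi_X^{N_X}\ \det\Big(\delta_{XY}-\frac{x_Y\,\partial_Y\Phi_X}{\Phi_X}\Big).$$

Absorb $\Phi_X^{N_X}$ into row $X$. Its entries become $(\delta_{XY}-N_X^{-1}x_Y\partial_Y)\,\Phi_X^{N_X}$. The coefficient of $\prod_r\omega_r^{c_r}$ is therefore

$$\frac{\prod_X N_X!}{\prod_r c_r!}\,\det\big(\delta_{XY}-A_{XY}/N_X\big).$$

By (3), column $Y$ of $\operatorname{diag}(N)-A$ has sum $m_Y$. The directed matrix-tree theorem [21] identifies the determinant of this matrix with the sum in (4). ∎

*Proof of Theorem 3.1.* A forest with $n$ letters splits into fewer than $2n$ maximal unary chains, and no chain repeats a non-terminal. Hence $N_X\le 2n$.

We sum (4), multiplied by $\prod_r\omega_r^{c_r}$, by dynamic programming over the tree decomposition. The non-terminals of a rule form a clique, so each rule can be assigned to one bag containing them. For each $X$ in the current bag, a state records:

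- the partial sums of $N_X$ and of $\sum_Y A_{YX}$ over the rules processed so far;
- whether $f(X)$ has been chosen and, if so, the first element of the bag or of $\{*\}$ reached from $X$ by iterating $f$.

To process a rule $r$, choose $c_r\le2n$, with $c_r=n_a$ if $r$ produces the letter $a$, and multiply by $\omega_r^{c_r}/c_r!$. For each $Y$ on its right-hand side with $f(Y)$ still undefined, we may set $f(Y)$ to the left-hand side of $r$. This contributes $c_r$ times the multiplicity of $Y$ in $r$.

When $X$ leaves the bag, we may set $f(X)=*$ if it is still undefined, with factor $m_X$. We then check (3) at $X$, check that $f(X)$ is defined exactly when $N_X>0$, and in that case multiply by $(N_X-1)!$.

At a join, partial sums are added and the partial maps, which must have disjoint domains, are combined. The recorded pointers detect each cycle when it is created, and such states are discarded. Each table has $O_w(n^{2w+2})$ entries, all of polynomial bit length.

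To sample, expand the leftmost pending non-terminal. Choose rule $r$ with probability $\omega_rZ(\mathbf m',\mathbf n')/Z(\mathbf m,\mathbf n)$, where $\mathbf m'$ and $\mathbf n'$ describe what remains after applying $r$. These probabilities telescope. ∎

Cycles of unary rules can be removed by sparse Gaussian elimination [17]. Let $M$ be the matrix of the weights of the unary rules.

**Lemma 3.3.** *If $\sum_jM^j$ converges, one can compute in polynomial time a grammar of width at most $2w+1$, without unary cycles, that has the same values $Z(\mathbf m,\mathbf n)$.*

*Proof.* Turn every bag into a clique, and order the non-terminals by a perfect elimination ordering of the resulting chordal graph. Two vertices joined by a path whose interior vertices precede both are then adjacent.

Replace $X$ by two non-terminals $X^\uparrow$ and $X^\downarrow$. Introduce the following rules, each weighted by the total $M$-weight of the walks described:

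- $X^\uparrow\to Y^\uparrow$ for $X<Y$: walks from $X$ to $Y$ with all vertices but the last at most $X$;
- $X^\uparrow\to X^\downarrow$: closed walks at $X$, including the empty one, with all vertices at most $X$;
- $X^\downarrow\to Y^\downarrow$ for $X>Y$: walks from $X$ to $Y$ with all vertices but the first at most $Y$.

These weights are obtained by inverting principal submatrices of $I-M$. For $X\ne Y$ they vanish unless $X$ and $Y$ are adjacent in the chordal graph. The other rules become $X^\downarrow\to Y^\uparrow Z^\uparrow$ and $X^\downarrow\to a$, and a root $X$ becomes $X^\uparrow$.

Every walk factors uniquely into pieces of the three kinds, in this order, by cutting it at its strict left-to-right and right-to-left maxima. So total weights are preserved. ∎

### 3.2 Patterns of ranked histories

In Sections 3.2 and 3.3 the tree is ranked. Cut a history above the novel copy of every duplication and transfer. We call the resulting pieces *blocks*. A block is determined, apart from the blocks attached to it, by the slice in which it is born and by its nonempty set of extant genes, at most one per species. A gene is *solitary* if it is the only extant gene of its block.

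The *pattern* of a history retains three kinds of information: how the blocks are attached to each other, the slices of these attachments, and the species of the non-solitary genes. It forgets the species of the solitary genes, and whether an attachment is a duplication or a transfer.

A novel copy may appear in any node of the current slice. Hence every assignment of species to the solitary genes of a pattern gives exactly one history. For a pattern $h$, let $s$ be its number of solitary genes, $\nu$ the profile of its other genes, and $J=|\nu|$. Its size is $s+J$. We have shown that

$$Z(\mathbf n)=\sum_{\substack{h\text{ of size }n\\ \nu\le\mathbf n}}\frac{s!}{\prod_u(n_u-\nu_u)!}.\tag{5}$$

Give a pattern the weight $x^sy^\nu$. Write $\ell_j,r_j$ for the children of $u_j$, and let $B(z)=(1-\sqrt{1-4z})/2$.

**Lemma 3.4.** *Define $P_{k+1}=1$ and*

$$P_t=P_{t+1}+W_tP_t^2,\qquad W_t=x+\sum_{j=t}^{k-1}M_j,\qquad M_j=P_{j+1}w_{\ell_j}w_{r_j}.\tag{6}$$

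*Here $w_u=y_u$ at a leaf, $w_u=w_{u_c}$ at a unary node, and $w_{u_j}=w_{\ell_j}+w_{r_j}+M_j$. The generating function of patterns is $P_1W_1=B(K)$, where $K(x,y)=P_2W_1$.*

*Proof.* Let $\sigma_t$ enumerate the patterns of sub-histories whose first block is born in slice $t$. A lineage crossing slice $t$ emits a sequence of these. So $P_t=\prod_{j\ge t}(1-\sigma_j)^{-1}$ enumerates everything that a lineage emits from slice $t$ to the present.

A block born in slice $t$ splits into paths running to the present. One path starts in slice $t$, and one starts in slice $j+1$ for each node $u_j$ at which the block branches. Now $w_v$ is the sum, over nonempty sets $A$ of leaves below $v$, of $\prod_{u\in A}y_u$ times the product of $P_{j+1}$ over the branching nodes $u_j$ of $A$. The term $M_j$ collects the sets with last common ancestor $u_j$.

Therefore $\sigma_t=P_tW_t$. Together with $P_t(1-\sigma_t)=P_{t+1}$, this gives (6) and $\sigma_t=B(P_{t+1}W_t)$. ∎

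The decomposition is bijective, so (6) is a grammar for patterns. A pattern is an ordered binary tree, formed by the duplications of slice 1, whose leaves carry *components* enumerated by $K$.

The series $K(x,0)$ is the $(k-1)$-fold iterate of $B$. Since $B(z)$ dominates $z/(1-z)$ coefficientwise,

$$[x^r]K(x,0)\ge (k-1)^{r-1}\qquad(r\ge1).\tag{7}$$

### 3.3 Estimates that are uniform in the species tree

We now evaluate these series at real points $x>0$, $y\ge0$. Suppose $K(x,y)\le1/3$. Then $\sigma_2\le K$, and $\sigma_{t+1}\le P_{t+1}W_t=\sigma_t(1-\sigma_t)$. Consequently

$$\sigma_t\le\frac1{t+1},\qquad P_t\le\frac{k+1}{t}\quad(2\le t\le k),\qquad x\le\frac1{k+1}.\tag{8}$$

In particular no square root in $K$ is singular, so $K$ converges in a neighbourhood of $(x,y)$. Along an increasing path, $K$ is thus continuous until it exceeds $1/3$. We call $(x,y)$ *critical* if $K(x,y)=1/4$. Every point has a unique critical multiple.

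In the next two lemmas $A\ge1$ is fixed. The constants $C$, $c>0$, $k_0$ and those in $O(\cdot)$ depend only on $A$, and we assume $k\ge k_0$.

**Lemma 3.5.** *If $|y|\le Ax$ and $1/4\le K(x,y)\le1/3$, then*

$$\frac1x=k+\ln k+O(1),\qquad \frac{k^2}{C}\le\frac{\partial K}{\partial x}\le Ck^2,\qquad \frac{\partial K}{\partial y_u}\le Ck.$$

*Proof.* Let $V_t$ be the sum of the $w_v$ over slice $t$. Then $V_t=|y|+W_t-x\le AW_t$. Put $Q_t=\sum_{j\ge t}w_{\ell_j}w_{r_j}$.

Place the quantity $y_u$ at leaf $u$, and $M_j$ at $u_j$. Each $w_v$ is then the sum of the quantities placed in the subtree of $v$. So $Q_t$ is a sum of products over distinct pairs of quantities lying in slices after $t$. For any partial derivative $\partial$ this gives

$$Q_t\le V_{t+1}^2/2,\qquad \partial Q_t\le V_{t+1}\,\partial V_{t+1}.$$

By (8), $P_{t+1}V_{t+1}\le A/(t+1)$. Hence

$$W_t\le x+P_{t+1}Q_t\le x+\frac{A^2}{t+1}W_{t+1}.$$

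Iterating down from $W_k=x$ gives $W_t\le e^{A^2}x$. Thus $V_t\le Cx$ and $Q_1\le Cx^2$.

*The value of $x$.* We have $1/P_{t+1}-1/P_t=W_t/(1-\sigma_t)$, and therefore

$$1-\frac1{P_2}=\sum_{t=2}^k\frac{W_t}{1-\sigma_t}.$$

Here $1/P_2=W_1/K$ lies between $3x$ and $Cx$. Moreover,

$$\sum_t(W_t-x)\le\sum_j jM_j\le(k+1)Q_1\le Cx.$$

Since $\sum_t\sigma_t^2\le1$, we also have $\sum_{t\ge2}(1-\sigma_t)^{-1}=k+\ln P_2+O(1)$. It follows that $1/x=k+\ln(1/x)+O(1)$, which proves the first claim.

*The derivatives.* Take $\partial=\partial_x$ and $(a,b)=(1,0)$, or $\partial=\partial_{y_u}$ and $(a,b)=(0,1)$. Put $D_t=\partial P_t/P_t^2$. Differentiating (6) gives

$$(1-2\sigma_t)D_t=(1-\sigma_t)^2D_{t+1}+\partial W_t.$$

For $t\ge2$ we have $1\le(1-\sigma_t)^2/(1-2\sigma_t)\le1+3\sigma_t^2$, so

$$\sum_{j\ge t}\partial W_j\le D_t\le C\sum_{j\ge t}\partial W_j.\tag{9}$$

Let $\pi_j=w_{\ell_j}w_{r_j}/x^2$, so that $\sum_j\pi_j\le C$, and let $G_t=\sum_{j\ge t}\pi_jD_{j+1}$. By (8), $P_{j+1}x\le1/(j+1)$, and so

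$$\partial M_j\le\frac{\pi_jD_{j+1}}{(j+1)^2}+P_{j+1}\,\partial(w_{\ell_j}w_{r_j}).$$

Summing over $j\ge t$ yields $\partial V_t\le b+G_t+\frac{A}{t+1}\partial V_{t+1}$. As $G_t$ is nonincreasing in $t$, iteration gives $\partial V_t\le e^A(b+G_t)$. Summing instead with weights $j$ yields

$$\sum_{j\ge t}\partial W_j\le ka+\sum_{j\ge t}j\,\partial M_j\le ka+G_t+(k+1)\,\partial Q_t\le C(ka+b+G_t).$$

By (9), $D_t\le C(ka+b+\sum_{j\ge t}\pi_jD_{j+1})$. The discrete Gronwall inequality now gives $D_t\le C(ka+b)$.

Finally, $\partial K=P_2(KD_2+\partial W_1)$ and $k/C\le P_2\le k+1$. This gives both upper bounds. The lower bound follows from (9), which shows that $D_2\ge k-1$ when $\partial=\partial_x$. ∎

At a critical point, draw a component with probability $4x^sy^\nu$. Let $L=s+J$ be its size, and put $p_u=y_u/x$.

**Lemma 3.6.** *If $(x,y)$ is critical and $|y|\le Ax$, then*

$$\mathbb Es\ge k/C,\quad \mathbb EL^2\le Ck^2,\quad \mathbb EJ^2\le C,\quad \mathbb E\nu_u\le Cp_u,\quad \mathbb E\,\nu_u(\nu_u-1)\le Cp_u^2.$$

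*Proof.* The first moments are $\mathbb Es=4x\,\partial_xK$ and $\mathbb E\nu_u=4y_u\,\partial_{y_u}K$, so Lemma 3.5 bounds them.

Apply the same lemma, with $A+1$ in place of $A$, along a segment. For small enough $c$, it shows that $K(x+c/k^2,\,y+\eta)\le1/3$ whenever $\eta\ge0$ and $|\eta|\le c/k$. All Taylor coefficients of $K$ at $(x,y)$ are nonnegative. Hence $\partial_x^2K\le Ck^4$ and $\partial_{y_u}^2K\le Ck^2$, which bound the second factorial moments of $s$ and $\nu_u$. The choice $\eta=cy/A$ gives $\mathbb E(1+c/A)^J\le4/3$, which bounds $\mathbb EJ^2$. ∎

## 4 Results

We treat unranked, ranked and dated species trees in turn.

### 4.1 Unranked species trees

Give each rule of (1) a nonnegative weight. We require only that the weight of a transfer be the product of a donor weight and a receiver weight.

**Theorem 4.1.** *For an unranked species tree, the total weight of the histories with a given profile can be computed exactly in polynomial time. If it is positive, such a history can be drawn with probability proportional to its weight in expected polynomial time.*

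*Proof.* Introduce non-terminals $I_u$ and $O_u$. They stand for a gene to be delivered inside the subtree of $u$, and to a node incomparable with $u$, respectively. Replace the transfer rules by

$$H_u\to H_uO_u,\qquad O_{u_\ell}\to O_u\mid I_{u_r},\qquad O_{u_r}\to O_u\mid I_{u_\ell},\qquad I_u\to H_u\mid I_{u_\ell}\mid I_{u_r}.\tag{10}$$

Rules that involve a nonexistent child, or $O_u$ with $u$ the root, are omitted. The first rule carries the donor weight, and $I_u\to H_u$ carries the receiver weight. The other new rules have weight 1.

There is exactly one chain of new unary rules from $O_u$ to $H_v$ if $v\in\overline C(u)$, and none otherwise. So derivations correspond bijectively to histories, with the same weights. There is no unary cycle. For each internal node $u$, take as a bag the non-terminals of $u$, $u_\ell$ and $u_r$. This is a tree decomposition of width at most 8, and Theorem 3.1 applies. ∎

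**Theorem 4.2.** *In the undated process, the likelihood of any profile can be computed with relative error $2^{-j}$ in time polynomial in $j$, $n$ and the size of the model.*

*Proof.* The process is a probabilistic grammar. Its rules are speciation, observation, duplication, the empty rule for a loss, and the rules (10) together with $H_u\to H_uI_{u_\ell}\mid H_uI_{u_r}$. The routing choices have probabilities proportional to the numbers of receivers they lead to. The width is still at most 8.

Let $e_X$ be the probability that $X$ derives the empty word. Prune all subtrees without letters. This deletes the empty rules. For each rule $X\to YZ$ of weight $\omega$, it adds rules $X\to Y$ and $X\to Z$ of weights $\omega e_Z$ and $\omega e_Y$. The graph of the grammar is unchanged.

Let $M$ be the resulting unary matrix and $R=\sum_iM^i$. Below, $b$ denotes a polynomial in the size of the model, which may change from line to line.

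Since $p^L_u>0$, we have $e_X\ge2^{-b}$. Since also $p^S_u>0$, every non-terminal has a unary path of weight at least $2^{-b}$ to some $H_u$ with $u$ a leaf. For such a leaf, $R_{XH_u}p^S_u$ is a probability, so it is at most 1. Hence all entries of $R$ are at most $2^b$. Its nonzero entries are at least $2^{-b}$. In particular, given the $e_X$, Lemma 3.3 and Theorem 3.1 compute the likelihood exactly.

The vector $(e_X)$ is the least nonnegative solution of a system $e=\Psi(e)$, where each $\Psi_X$ is a polynomial with nonnegative coefficients of sum at most 1. By [8], such a solution can be computed to $i$ bits in time polynomial in $i$ and the size of the system.

Use rational values in $[(1-\eta)e_X,\,e_X]$. They replace $R$ by a matrix $R'$ that satisfies, entrywise,

$$R\ \ge\ R'\ \ge\ \sum_i(1-i\eta)M^i\ \ge\ R-\eta R^2\ \ge\ (1-2^b\eta)R.$$

The likelihood is a polynomial of degree $2n-1$ in the entries of $R$, with nonnegative coefficients. So $\eta=2^{-j-b}/(2n)$ suffices. ∎

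**Remark 4.3.** It is also asked in [4] whether one can treat the two copies of a duplication as unordered. For labelled extant genes, exchanging the children of duplications is a free action. So Theorem 4.1 with duplication weight $1/2$, multiplied by $\prod_u n_u!$, counts these objects.

### 4.2 Ranked species trees

**Theorem 4.4.** *For every ranked species tree and every profile $\mathbf n$, an exactly uniform history with profile $\mathbf n$ can be generated in expected polynomial time. Moreover, $Z(\mathbf n)$ can be estimated within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time polynomial in $k$, $n$ and $1/\varepsilon$.*

The rest of this section is devoted to the proof. If $k$ is bounded, the grammar (1) has bounded size and Theorem 3.1 applies. We therefore assume that $k$ exceeds a large absolute constant. Products and sums over $u$ are restricted to species with $n_u\ge1$, and we set $y_u=0$ and $\nu_u=0$ for the others.

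**The algorithm.** For a positive vector $\mu$, define

$$c_u=\max_{i\ge0}\frac{\mu_u^{\,i-n_u}}{i!},\qquad U(\mu)=\prod_uc_u\sum_{h\text{ of size }n}s!\,\mu^\nu,$$

where the maximum is over integers. Write $\operatorname{Po}_\mu(i)=e^{-\mu}\mu^i/i!$, with value 0 for $i<0$. One *round* consists of three steps.

1. Draw a pattern of size $n$ with probability proportional to $s!\,\mu^\nu$.
2. Accept it with probability
$$\alpha(\nu)=\prod_u\frac{\operatorname{Po}_{\mu_u}(n_u-\nu_u)}{\max_i\operatorname{Po}_{\mu_u}(i)}.$$
3. If it is accepted, assign species to its solitary genes, uniformly among the assignments that give profile $\mathbf n$.

The grammar (6) has polynomial size. So the recursive method [9], keeping track of $s$ and $J$, performs step 1 and evaluates $U(\mu)$ in polynomial time.

For $\nu\le\mathbf n$ we have $\alpha(\nu)=\prod_u\big((n_u-\nu_u)!\,c_u\mu_u^{\nu_u}\big)^{-1}$. By the bijection behind (5), a round outputs each history with profile $\mathbf n$ with probability exactly $1/U(\mu)$. It therefore succeeds with probability $Z(\mathbf n)/U(\mu)$.

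**Proposition 4.5.** *There is a vector $\mu$ with $n_u/2\le\mu_u\le n_u$ such that $U(\mu)\le(kn)^C\,Z(\mathbf n)$, where $C$ is an absolute constant.*

This implies Theorem 4.4. The function $\xi\mapsto\ln U(e^\xi)$ is convex, since it is a sum of maxima of linear functions and a log-sum-exp. On the box $-1\le\xi_u\le1+\ln n$ it is $O(n)$-Lipschitz in each coordinate, and it can be evaluated in polynomial time. The ellipsoid method [12] thus finds a rational $\mu$ for which $U(\mu)$ is within a factor 2 of the minimum over the box. (Tuning samplers by convex optimization is an idea from [2].) Repeating rounds until one succeeds gives the sampler. The frequency of success, multiplied by $U(\mu)$, gives the estimate.

*Proof of Proposition 4.5.* Let $C_1$ be an absolute constant, to be fixed in Step 3 below. We use Lemmas 3.5 and 3.6 with $A=e^4$.

**Small profiles: $n\le C_1k$.** Take $\mu=\mathbf n$, so that $c_u=1/n_u!$. Let $(x,y)$ be critical with $y_u=e\,x\,n_u/n$. Since $s!/n!\le(e/n)^J$, we obtain

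$$U(\mathbf n)\le\frac{n!}{\prod_u n_u!}\,x^{-n}B(1/4)\le\frac{n!}{\prod_u n_u!}\,(k+\ln k+C)^n.$$

Keeping only the patterns with $J=0$ in (5), and using (7), gives

$$Z(\mathbf n)\ge\frac{n!}{\prod_u n_u!}\,(k-1)^{n-1}.$$

As $n\le C_1k$, the ratio of these two bounds is $k^{O(1)}$.

**Large profiles: $n>C_1k$.**

*Step 1: the choice of $\mu$.* Maximize $\sum_un_u\ln y_u$ over the compact set $\{y\ge0:K(|y|,y)\le1/4\}$, and put $x=|y|$. The maximizer is critical, and $\sum_up_u=1$.

Let $\bar s,\bar\nu_u,\bar L$ be the means for one random component. The Lagrange conditions say that $p_u\bar s+\bar\nu_u$ is proportional to $n_u$. Summing over $u$ shows that it equals $n_u\bar L/n$. Define

$$\Lambda=n\bar s/\bar L,\qquad \mu_u=\Lambda p_u,\qquad \nu^*_u=n\bar\nu_u/\bar L=n_u-\mu_u.$$

By Lemma 3.6, $\nu_u^*\le C\mu_u/k$. Hence $n_u/2\le\mu_u\le n_u$ and $n/2\le\Lambda\le n$.

Every pattern of size $n$ satisfies

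$$s!\,\mu^\nu=(\Lambda/x)^ne^{-\Lambda}\,\frac{x^sy^\nu}{\operatorname{Po}_\Lambda(s)}.$$

Since $\operatorname{Po}_\Lambda(s)\le1$, it follows that

$$\frac{U(\mu)}{Z(\mathbf n)}\le\frac{\Sigma_1}{\Sigma_2},\qquad \Sigma_1=\sum_h\frac{x^sy^\nu}{\operatorname{Po}_\Lambda(s)},\qquad \Sigma_2=\sum_h\alpha(\nu)\,x^sy^\nu,\tag{11}$$

where both sums run over the patterns of size $n$.

*Step 2: an upper bound on $\Sigma_1$.* Define $\psi(\theta)$ by requiring that $(e^{-\psi}x,\,e^{\theta-\psi}y)$ be critical. Equivalently, $\mathbb E\,e^{\theta J-\psi L}=1$. Let $\mathbb E_\theta$ refer to this new critical point. Differentiating twice gives

$$\psi'=\frac{\mathbb E_\theta J}{\mathbb E_\theta L},\qquad \psi''=\frac{\mathbb E_\theta(J-\psi'L)^2}{\mathbb E_\theta L}.$$

Thus $\psi(0)=0$ and $n\psi'(0)=n-\Lambda$. By Lemma 3.6, $\psi''\le C/k$ for $|\theta|\le4$.

Fix $s$, and put $\Delta=\Lambda-s=J-(n-\Lambda)$. The patterns of size $n$ with this value of $s$ have total weight at most

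$$e^{n\psi(\theta)-\theta J}B(1/4)\le\exp(-\theta\Delta+Cn\theta^2/k).$$

Take $\theta=2\Delta/\Lambda$, which lies in $[-4,4]$. For large $k$ the bound is at most $e^{-\Delta^2/\Lambda}$. On the other hand, Stirling's inequality gives

$$\frac1{\operatorname{Po}_\Lambda(s)}\le e\sqrt{n+1}\;e^{s\ln(s/\Lambda)-s+\Lambda}\le e\sqrt{n+1}\;e^{\Delta^2/\Lambda}.$$

Summing over $s$ yields $\Sigma_1\le e(n+1)^{3/2}$.

*Step 3: a lower bound on $\Sigma_2$.* Draw independent components, and stop at the first time $T$ at which their total size $S_T$ exceeds $n-C_1k$. Note that $T\le n$.

Lorden's inequality [15] bounds the expected excess of a sum of i.i.d. positive variables over any level by $\mathbb EL^2/\mathbb EL$. Here this is at most $Ck$. Fix $C_1\ge1$ so large that $S_T<n$ with probability at least $9/10$. Wald's identity gives $\mathbb ET\le Cn/k$.

Let $\nu$ now be the total over the $T$ components, and put $Y_u=\nu_u-\nu_u^*S_T/n$. This is a stopped sum of centred i.i.d. variables. By Lemma 3.6, each of them has second moment at most

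$$2\,\mathbb E\big[(\nu_u^{(1)})^2\big]+2\bar\nu_u^2\,\mathbb EL^2/\bar L^2\le Cp_u,$$

where $\nu^{(1)}$ refers to the first component. Wald's two identities give $\mathbb EY_u^2\le C\mu_u/k$ and $\mathbb E\nu_u\le C\mu_u/k$. There are at most $k$ species, so with probability at least $9/10$,

$$\sum_u\frac{Y_u^2+\nu_u}{\mu_u}\le C.\tag{12}$$

We also need $\nu\le\mathbf n$. With probability at least $9/10$, we have $T\le m:=\lceil Cn/k\rceil$. Let $\nu'$ be the total over the first $m$ components of the i.i.d. sequence. Lemma 3.6 gives

$$\mathbb E\,\nu'_u(\nu'_u-1)\le Cm^2p_u^2\le Cn_u^2/k^2.$$

So $\Pr(\nu_u'>n_u)\le C/k^2$, and $\nu'\le\mathbf n$ with probability at least $1-C/k$.

Altogether, with probability at least $1/2$, the bound (12) holds, $\nu\le\mathbf n$, and $r=n-S_T$ lies in $[1,C_1k]$. Call such a stopped sequence *good*.

For an integer $i\ge0$ and $d=i-\mu$, we have

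$$\operatorname{Po}_\mu(i)\ge e^{-(d^2+|d|)/\mu}\max_j\operatorname{Po}_\mu(j).$$

Indeed, the maximum is attained at $\lfloor\mu\rfloor$. Above this mode, multiply the ratios $j/\mu\le e^{d/\mu}$, of which there are at most $d+1$. Below it, the logarithm of the product of the ratios $\mu/j$ is at most $\int_i^\mu\ln(\mu/t)\,dt\le d^2/\mu$.

In our case $|d_u|=|\nu_u-\nu_u^*|=|Y_u-\nu^*_ur/n|$. For a good sequence, (12) and the bound $\nu^*_u\le C\mu_u/k$ give $\sum_u(d_u^2+|d_u|)/\mu_u\le C$. Hence $\alpha(\nu)\ge e^{-C}$.

Complete a good sequence by one more component, consisting of $r$ solitary genes. By (7) and Lemma 3.5, the choices for this component have total weight at least $(k-1)^{r-1}x^r\ge k^{-C}$. Then join the $T+1$ components by an ordered binary tree, in one of $\frac1{T+1}\binom{2T}T\ge4^T/(6n^2)$ ways.

The resulting patterns are distinct and have size $n$. The weight of the first $T$ components is $4^{-T}$ times their probability. Therefore $\Sigma_2\ge k^{-C}/(Cn^2)$, and (11) completes the proof. ∎

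**Remark 4.6.** Counted by total size, ranked histories have generating function $B(K(kz,z,\dots,z))$. By Lemma 3.5, their exponential growth factor is $k\,(k+\ln k+O(1))$, uniformly over all ranked trees. This explains the near independence of the species tree observed experimentally in [4].

### 4.3 Dated species trees

**Theorem 4.7.** *Fix rational rates $\delta\ge0$ and $\lambda,\tau>0$. Given a dated species tree with $k$ leaves and a profile with entries in $\{0,1,2\}$, it is NP-hard to approximate the likelihood of the profile within a factor $2^{k^{1/3}}$.*

The reduction builds clades in which the family may equally well die early or late. The choices made in these clades determine how many donors are available at selected times, and forced gains measure these numbers.

*Proof.* We reduce from Exact Cover by 3-Sets [10]. An instance consists of triples $A_1,\dots,A_g\subseteq\{1,\dots,q\}$. Put $r=g+q$, which we may assume to be large, and set $m=r^9$ and $d=3m+2$. Constants may depend on the rates.

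**The tree.** A binary *backbone* leads to $g+qm$ *units*. Each unit consists of two sibling clades. One of them is an *anchor*, with $d+1$ leaves of count 1. The other is of one of two kinds:

- a *switch*, with $d$ leaves of count 0, one for each triple;
- a *probe*, with $d+1$ leaves of count 2. There are $m$ probes at each *level* $p\in\{1,\dots,q\}$.

Thus $k=O(r^{19})$. The *stem* of a clade is the edge above its root.

All speciations take place in a first phase, which is followed by a final phase of length $\varepsilon$. Consecutive speciations are $\varepsilon^d$ apart unless stated otherwise. They occur in the following order.

1. The backbone is formed.
2. For each $i$ in turn, the unit of switch $i$ splits into its two clades. After time $\ell_i\varepsilon^d$, the switch splits into two lineages.
3. For $p=1,\dots,q$, each switch $i$ with $p\in A_i$ first undergoes $m$ speciations. Then, for each probe of level $p$ in turn, its unit splits, and the probe itself splits at the next speciation.
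4. The anchors and the probes are completed to $d+1$ leaves.

The numbers $\ell_i$ and $\varepsilon$ are chosen below. During the stems of the probes of level $p$, switch $i$ has

$$f_i(p)=2+m\,|A_i\cap\{1,\dots,p\}|$$

lineages, and the whole tree has $O(rm)$ lineages.

**Trajectories of minimum cost.** Give each jump of the chain (2) cost $d$ if it occurs in the first phase, and cost 1 otherwise.

Consider a trajectory that ends in the prescribed profile. In each unit, the count at the split differs from the target count of at least one of the two clades. That clade contains either a first-phase jump, or a final-phase jump at each of its leaves. So every unit costs at least $d$, and the total cost is at least $c^*=d(g+qm)$.

If equality holds, there is no jump on the backbone, so every unit starts with one gene. The anchors then have no jump, and each probe has a single gain, on its stem. Each switch $i$ has two options: one loss on its stem ($\zeta_i=0$), or one loss at each leaf in the final phase ($\zeta_i=1$). All vectors $\zeta\in\{0,1\}^g$ occur.

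Let probe $j$ have level $p_j$, and let $\kappa_j$ be the number of species during its stem. Just before its gain there are $b_j+\sum_i\zeta_if_i(p_j)$ genes, where $b_j\ge2$ does not depend on $\zeta$. Put

$$f^*(p)=mp+\frac{2q}3,\qquad \Delta_p(\zeta)=\sum_i\zeta_if_i(p)-f^*(p),\qquad \beta_j=\frac{\delta(\kappa_j-1)}\tau+b_j-1+f^*(p_j).$$

Then $1\le\beta_j\le Crm$. By (2), the rate of this gain is $\tau(\beta_j+\Delta_{p_j})/(\kappa_j-1)$. Integrating the products of the jump rates over the jump times gives $\varepsilon^{c^*}Z_0$, where

$$Z_0=\sum_\zeta\ \prod_i(\lambda^d)^{\zeta_i}(\lambda\ell_i)^{1-\zeta_i}\ \prod_j\frac{\tau\,(\beta_j+\Delta_{p_j}(\zeta))}{\kappa_j-1}.$$

**The gap.** Let $\gamma_i=\sum_jf_i(p_j)/\beta_j$. Choose rational numbers $\ell_i$, of polynomial bit length, such that $\lambda^{d-1}/\ell_i$ is within a factor 2 of $e^{-\gamma_i}$. Put $\varphi(t)=(1+t)e^{-t}$. Then $Z_0$ is within a factor $2^g$ of

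$$\Gamma\sum_\zeta\prod_j\varphi\Big(\frac{\Delta_{p_j}(\zeta)}{\beta_j}\Big),\qquad\text{where}\quad \Gamma=\prod_i\lambda\ell_i\ \prod_j\frac{\tau\beta_j\,e^{-f^*(p_j)/\beta_j}}{\kappa_j-1}.$$

The number $\Gamma$ can be computed within a factor 2 in polynomial time.

If $\zeta$ is an exact cover, all the $\Delta_p$ vanish, and the corresponding term equals 1.

Otherwise, $\sum_i\zeta_i|A_i\cap\{1,\dots,p\}|\ne p$ for some $p$. For this level, $|\Delta_p|\ge m-2r\ge m/2$, so each of its $m$ probes has $|\Delta_p|/\beta_j\ge c/r$. The function $\varphi$ is unimodal on $(-1,\infty)$, with maximum $\varphi(0)=1$ and $\varphi''(0)=-1$. The term is therefore at most $\exp(-c'm/r^2)$.

Thus $Z_0\ge2^{-g}\Gamma$ if an exact cover exists, and $Z_0\le4^g\,\Gamma\,e^{-c'r^7}$ otherwise.

**The choice of $\varepsilon$.** Let $\Theta\varepsilon^d$ be the length of the first phase, where $\Theta\ge1$ does not depend on $\varepsilon$. As long as at most $c^*+1$ jumps have occurred, the total jump rate is at most

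$$\rho=(1+\delta+\lambda+\tau)\,k\,(c^*+2).$$

So the probabilities of the minimum-cost trajectories sum to $\varepsilon^{c^*}Z_0$ times a factor in $[1-2\rho\Theta\varepsilon,\,1]$.

A trajectory of larger cost begins with $e_1$ first-phase jumps and $e_2$ final-phase jumps, for some $e_1,e_2$ with $e_1+e_2\le c^*+1$ and $de_1+e_2>c^*$. Such a beginning has probability at most $(\rho\Theta\varepsilon^d)^{e_1}(\rho\varepsilon)^{e_2}$. Together, these trajectories contribute at most

$$(c^*+2)^2(\rho\Theta)^{c^*+1}\,\varepsilon^{c^*+1}.$$

We have $Z_0\ge2^{-\mathrm{poly}(r)}$ and $\Theta\le2^{\mathrm{poly}(r)}$. Hence some $\varepsilon=2^{-\mathrm{poly}(r)}$ puts the likelihood within a factor 2 of $\varepsilon^{c^*}Z_0$.

The two cases are now separated by a factor $\exp(\Omega(r^7))$, while $k^{1/3}=O(r^{19/3})$. An approximation within $2^{k^{1/3}}$ would decide the instance. ∎

## 5 Conclusion and perspectives

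DLT-histories with a prescribed profile can be sampled exactly in expected polynomial time on every species tree, ranked or not. Their number can be computed exactly in the unranked case, and approximated to any fixed or inverse-polynomial relative accuracy in the ranked case.

For likelihood computations, the two standard treatments of transfer behave in opposite ways. The undated process is tractable with arbitrary branch-specific parameters, while the dated process is intractable even with three fixed rates. So, unless P = NP, the algorithms of [6, 7] have no polynomial counterpart on dated trees when transfers have explicit donors. This differs from parsimonious time-consistent reconciliation of a given gene tree, where the hard case is the undated one [20].

Several questions remain. Our polynomial bounds have large degree, and practical algorithms will require further work. We do not know whether $Z(\mathbf n)$ can be computed exactly in polynomial time for ranked trees, and Theorem 4.4 does not cover weighted histories. Finally, Theorem 4.7 uses exponentially short branches. It would be valuable to know whether the dated likelihood can be approximated when branch lengths are comparable, or for typical profiles generated by the process.
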